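\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{A sharp Caffarelli-Kohn-Nirenberg inequality across a monomial wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the Caffarelli-Kohn-Nirenberg inequality with weight $|x_1|^A$, $0<A<1$, on the whole of $\R^d$, where the two half spaces interact. We find a new explicit curve that separates symmetry from symmetry breaking, and on its symmetric side we compute the optimal constant and all the optimizers. The result covers every admissible pair of parameters if $d\geq 3$ and $A\geq 1/d$, and explicit ranges of parameters otherwise. Sharp inequalities for Baouendi-Grushin operators follow. The proof uses neither curvature nor isoperimetry: it combines Kazdan-Warner identities with reflection inequalities for the derivatives of an optimizer.
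\end{abstract}
\maketitle

\section{Introduction}
Sharp inequalities with monomial weights $x^A=\prod_i|x_i|^{A_i}$, $A_i\geq0$, go back to Cabr\'e and Ros-Oton \cite{CR}. They found the best constant in
\[
\left(\int_{\R^d_*}|f|^{\frac{2D}{D-2}}x^Adx\right)^{\frac{D-2}{D}}\leq C\int_{\R^d_*}|\nabla f|^2x^Adx ,\qquad D=d+\sum_i A_i,
\]
on the chamber $\R^d_*=\{x_i>0\text{ if }A_i>0\}$, and showed that it is attained by radial functions. Radial weights behave differently. For the inequality of Caffarelli, Kohn and Nirenberg \cite{CKN}, symmetry breaking was discovered by Catrina and Wang \cite{CW}. Felli and Schneider \cite{FS} computed the region where the radial solution is linearly unstable, and Dolbeault, Esteban and Loss \cite{DEL} proved by the carr\'e du champ method that optimizers are radial everywhere else. Recently Fan, Li and Zhang \cite{FLZ} obtained the corresponding theorem for all $L^p$ norms of the gradient, through a weighted isoperimetric inequality.

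Pagliarin \cite{Pag}, building on \cite{DGZ}, put the two kinds of weights together:
\begin{equation}\label{eqchamber}
\left(\int_{\R^d_*}\frac{|f|^p}{|x|^{bp}}x^Adx\right)^{2/p}\leq C_*\int_{\R^d_*}\frac{|\nabla f|^2}{|x|^{2a}}x^Adx .
\end{equation}
With $n$ and $\alpha$ defined as in \eqref{eqpar} below, he proved that the best constant $C_*$ is the radial one if $n>4$, $A_d=0$ and $\alpha^2\leq\frac{D-1}{n-1}$. He also considered the same inequality on all of $\R^d$. If no exponent lies in $(0,1)$, the chambers decouple and the best constant is again $C_*$. He left open whether this is still so when some exponent lies in $(0,1)$.

This is the case in which the whole space gives a new problem. For $0<A<1$ the weight $|x_1|^A$ is in the Muckenhoupt class, and the wall $\{x_1=0\}$ has positive capacity. The weight occurs in the extension problem of Caffarelli and Silvestre \cite{CS}, and it is what the Baouendi-Grushin operator $\partial_x^2+|x|^{2\gamma}\Delta_y$ becomes after a change of variables. We therefore study
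\begin{equation}\label{eqmain}
\left(\int_{\R^d}\frac{|f|^p}{|x|^{bp}}|x_1|^Adx\right)^{2/p}\leq C\int_{\R^d}\frac{|\nabla f|^2}{|x|^{2a}}|x_1|^Adx\qquad\forall f\in C_c^\infty(\R^d\setminus\{0\}).
\end{equation}

The two known routes to a sharp symmetry range meet an obstacle here. The wall carries no weighted perimeter, so balls are not isoperimetric. Moreover, the weighted sphere has the eigenfunction $\sgn(\theta_1)|\theta_1|^{1-A}$. Its eigenvalue is smaller than $D-1$, the gap predicted by the curvature of each hemisphere, and its Hessian is not square integrable.

Let us fix the notation. Throughout, $d\geq2$, $0<A<1$, $D=d+A$ and
\begin{equation}\label{eqhp}
a<a_c:=\frac{D-2}{2},\qquad 0\leq b-a<1 .
\end{equation}
We set
\begin{equation}\label{eqpar}
n=\frac{D}{1+a-b}\geq D,\qquad p=\frac{2n}{n-2},\qquad \alpha=\frac{D-2-2a}{n-2}.
\end{equation}
We call $C_{opt}$ the best constant in \eqref{eqmain}. Optimizers are sought in the completion of $C_c^\infty(\R^d\setminus\{0\})$ for the norm on the right-hand side. The best constant among radial functions is
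\begin{equation}\label{eqCrad}
C_{rad}=\frac{4}{\alpha^2n(n-2)Z^{2/n}},\qquad
Z=\frac{2\pi^{d/2}}{\alpha}\,\frac{\Gamma(\frac{A+1}{2})}{\Gamma(\frac D2)}\,\frac{\Gamma(\frac n2)}{\Gamma(\frac{n+1}2)} .
\end{equation}

\begin{theorem}\label{thmmain}
Assume \eqref{eqhp} and consider the condition
\begin{equation}\label{eqFS}
\alpha^2\leq\frac{(1-A)(d-1)}{n-1}.
\end{equation}
If \eqref{eqFS} fails, then $C_{opt}>C_{rad}$. If \eqref{eqFS} holds, together with one of
\begin{itemize}
\item[(H1)] $a\geq0$,
\item[(H2)] $d\geq3$ and $\alpha^2\leq\frac{D-2}{n-2}$,
\item[(H3)] $d\geq3$ and $p\geq3$,
\end{itemize}
then $C_{opt}=C_{rad}$ and the optimizers are exactly the functions
\begin{equation}\label{eqopt}
f(x)=\pm\left(c_1+c_2|x|^{2\alpha}\right)^{-\frac{n-2}{2}},\qquad c_1,c_2>0 .
\end{equation}
In particular, if $d\geq3$ and $A\geq1/d$, then for all $a,b$ the equality $C_{opt}=C_{rad}$ holds if and only if \eqref{eqFS} does.
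\end{theorem}

The last statement holds because $A\geq1/d$ means $(1-A)(d-1)\leq D-2$, so that \eqref{eqFS} implies (H2). The equality case of \eqref{eqFS} is included, and so is the critical case $b=a$. Unlike in the classical inequality, symmetry breaks for some $a\geq0$: for instance \eqref{eqFS} fails for the Sobolev inequality $a=b=0$. The constant $C_{rad}$ is $2^{-2/n}$ times the constant of \cite{Pag} for the half space.

\begin{remark}
We expect \eqref{eqFS} alone to be sufficient, but we do not prove this. Two cases with $a<0$ remain open: $d=2$; and $d\geq3$ with $A<1/d$, $p<3$ and $\frac{D-2}{n-2}<\alpha^2\leq\frac{(1-A)(d-1)}{n-1}$. The hypotheses (H1)--(H3) serve only to show that optimizers are invariant under the isometries fixing the $x_1$-axis. The step that produces the curve \eqref{eqFS}, Proposition \ref{propwall}, needs none of them. We do not determine the constant when several exponents lie in $(0,1)$.
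\end{remark}

The proof rests on identities of Pohozaev and Kazdan-Warner type \cite{KW}. Their vector fields are not conformal, so a remainder is left, which is quadratic in the derivatives of the optimizer and has an odd coefficient. The main point is that it has a sign. Indeed, each relevant derivative is nonnegative, and it is larger on the side of a reflection where the optimizer is larger. We use polarization as in \cite{BS,BWW}. The idea of obtaining maximum principles in half domains from the Morse index is due to Pacella \cite{Pac}.

We now turn to Baouendi-Grushin operators. On $\R_x\times\R^k_y$, with $k\geq1$ and $\gamma>0$, let $\nabla_\gamma=(\partial_x,|x|^\gamma\nabla_y)$ and
\[
Q=1+(1+\gamma)k,\qquad \varrho=\left(|x|^{2+2\gamma}+(1+\gamma)^2|y|^2\right)^{\frac1{2+2\gamma}},\qquad \psi=|\nabla_\gamma\varrho|=\frac{|x|^\gamma}{\varrho^\gamma}.
\]
The weight $\psi^2$ is the one in the Hardy inequality of Garofalo \cite{Gar}. For $a'<\frac{Q-2}2$ and $2<p\leq\frac{2(Q+2\gamma)}{Q-2}$, put $n=\frac{2p}{p-2}$ and $\alpha'=\frac{Q-2-2a'}{n-2}$, and consider
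\begin{equation}\label{eqgrushin}
\left(\int|f|^p\psi^2\varrho^{\,n\alpha'-Q}dxdy\right)^{2/p}\leq C\int|\nabla_\gamma f|^2\varrho^{-2a'}dxdy .
\end{equation}

\begin{corollary}\label{corgrushin}
Assume that $a'\geq0$, or that $k\geq2$ and $\gamma\geq1/k$, or that $k\geq2$ and $p\geq3$. The best constant in \eqref{eqgrushin} is attained by a function of $\varrho$ if and only if
\[
\alpha'^2\leq\frac{Q-1}{n-1}.
\]
In this case the optimizers are exactly $\pm(c_1+c_2\varrho^{2\alpha'})^{-\frac{n-2}2}$, with $c_1,c_2>0$.
\end{corollary}
\begin{proof}
Let $X=(\sgn(x)|x|^{1+\gamma},(1+\gamma)y)$, $d=k+1$ and $A=\frac\gamma{1+\gamma}$. Then $|X|=\varrho^{1+\gamma}$ and $(1+\gamma)D=Q+2\gamma$. Moreover $|\nabla_\gamma f|^2=(1+\gamma)^2|x|^{2\gamma}|\nabla_Xf|^2$ and $|x|^{2\gamma}dxdy=(1+\gamma)^{-d}|X_1|^AdX$. Up to a constant factor, \eqref{eqgrushin} becomes \eqref{eqmain} with $a=\frac{a'}{1+\gamma}$ and $\alpha=\frac{\alpha'}{1+\gamma}$. Finally, $(1+\gamma)^2(1-A)(d-1)=Q-1$, and $A\geq1/d$ means $\gamma\geq1/k$.
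\end{proof}

The choice $a'=0$, $n=Q$ lies exactly on the threshold. Hence, for all $\gamma>0$ and $k\geq1$, the function $(1+\varrho^2)^{-\frac{Q-2}{2}}$ is optimal in
\[
\left(\int|f|^{\frac{2Q}{Q-2}}\psi^2dxdy\right)^{\frac{Q-2}{Q}}\leq C\int|\nabla_\gamma f|^2dxdy .
\]
For the different inequality without the factor $\psi^2$, see \cite{Beck,DSWZ}.

\begin{remark}
Theorem \ref{thmmain} also applies to the weight $|x_1|^A\prod_{j\geq2}|x_j|^{A_j}$ with integers $A_j\geq0$, on the union of two chambers adjacent along $\{x_1=0\}$. One replaces $d$ by $d+\sum_{j\geq2}A_j$ and computes $Z$ with the new weight. It suffices to regard $x_j$ as the modulus of a variable in $\R^{A_j+1}$, since the functions \eqref{eqopt} and the unstable direction in Section \ref{secconcl} have this symmetry. This includes weights with no vanishing exponent.
\end{remark}

For $a<b$, the question of \cite{Pag} has a negative answer for every monomial weight.

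\begin{proposition}
Let $x^A$ be a monomial weight with $A_i\in(0,1)$ for some $i$, and let $a<\frac{D-2}{2}$ and $0<b-a<1$. The best constant on $\R^d$ is strictly smaller than the best constant $C_*$ in \eqref{eqchamber}.
\end{proposition}
\begin{proof}
As in \cite{Pag}, summing \eqref{eqchamber} over the chambers gives the inequality on $\R^d$ with constant $C_*$. Since $p>2$, equality forces $f$ to vanish outside one chamber. By Lemma \ref{lemexist} there is a nonnegative optimizer on $\R^d$, and it solves the Euler-Lagrange equation. The Harnack inequality recalled in Section \ref{secreg} holds inside the chambers and at the points that lie on $\{x_i=0\}$ and on no other wall. So an optimizer supported in one chamber would vanish identically.
\end{proof}

In Section \ref{sec2} we move to a cylinder, compare the derivatives of an optimizer under reflections and derive the basic identity. Theorem \ref{thmmain} is proved in Section \ref{sec3}. Existence and regularity are treated in the Appendix, Section \ref{sec4}.

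\section{Geometric, functional setting and reflections}\label{sec2}

\subsection{The cylinder}
Let $\Cyl=\R\times\Sp$, with the product metric and the measure $d\mu=|\theta_1|^Ads\,d\theta$. Unless stated otherwise, integrals are over $\Cyl$ and with respect to $\mu$. We write $\dive$ for the divergence associated with $\mu$, and $\Delta=\dive\nabla=\partial_s^2+L_\theta$. Let $H^1$ be the completion of $C^\infty_c(\Cyl)$ for the energy
\[
\mathcal E(u)=\int\left(|\nabla u|^2+\Lambda u^2\right),\qquad \Lambda=(a_c-a)^2=\frac{(n-2)^2}{4}\alpha^2 .
\]
The substitution $f(x)=|x|^{a-a_c}u(\log|x|,x/|x|)$ turns \eqref{eqmain} into $\|u\|_p^2\leq C\mathcal E(u)$.

We use the coordinates $\theta=(\sin t,\cos t\,\omega)$, with $|t|\leq\pi/2$ and $\omega\in\mathbb S^{d-2}$. The wall is $\{t=0\}$, and
\[
L_\theta=\frac1\rho\partial_t(\rho\,\partial_t)+\frac{\Delta_\omega}{\cos^2t},\qquad \rho(t)=|\sin t|^A\cos^{d-2}t .
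\]
Set
\[
z=\sgn(t)|\sin t|^{1-A},\qquad \lambda=(1-A)(d-1),\qquad m=D-1>1 .
\]
The flux $\rho z'=(1-A)\cos^{d-1}t$ is smooth across the wall. We have, in the weak sense on the whole sphere,
\[
L_\theta z=-\lambda z,\qquad L_\theta\theta_j=-m\theta_j\quad(j\geq2).
\]
Each of these functions is positive on a hemisphere and vanishes on its boundary, so it is the first Dirichlet eigenfunction there. With $\lambda_1=\lambda$ and $\lambda_j=m$ for $j\geq2$, it follows that
\begin{equation}\label{eqpoinc}
\int_{\Sp}|\nabla_\theta w|^2|\theta_1|^Ad\theta\geq\lambda_j\int_{\Sp}w^2|\theta_1|^Ad\theta\qquad\text{if $w$ is odd in $\theta_j$.}
\end{equation}

Let $\sigma_j$ be the reflection $\theta_j\mapsto-\theta_j$, and let $Y_{jk}=\theta_j\partial_k-\theta_k\partial_j$. We call $\partial_s$ and the $Y_{jk}$ with $j,k\geq2$ the \emph{tangential fields}. Their flows are isometries that preserve $\mu$. The rotation $Y_{d1}$ is not tangential. Commuting it with $\frac A{x_1}\partial_1$ in $\R^d$ gives
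\begin{equation}\label{eqcomm}
Y_{d1}L_\theta=L_\theta Y_{d1}-\frac A{\theta_1^2}Y_{d1}\qquad\text{away from the wall.}
\end{equation}

\subsection{Optimizers and their regularity}
In the rest of this section $u$ is a \emph{normalized optimizer}, namely a nonnegative optimizer multiplied by a constant so that
\begin{equation}\label{eqEL}
-\Delta u+\Lambda u=u^{p-1}.
\end{equation}
Put
\[
W=(p-1)u^{p-2},\qquad\M=-\Delta+\Lambda-W,\qquad \mathcal Q(v)=\mathcal E(v)-\int Wv^2 .
\]
The second variation gives
\begin{equation}\label{eqsecond}
\mathcal Q(v)\geq0\qquad\text{for all }v\in H^1\text{ with }\int u^{p-1}v=0 .
\end{equation}
The next lemma is proved in Section \ref{secreg}.

\begin{lemma}\label{lemreg}
The function $u$ is positive, bounded, continuous, smooth away from the wall, and tends to $0$ as $|s|\to\infty$. Let $T$ be a finite, possibly empty, product of tangential fields.
\begin{itemize}
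\item[(a)] $Tu$ is continuous, lies in $H^1$ and solves the differentiated equation weakly on $\Cyl$. Moreover $|Tu|+|\theta_1|^A|\nabla Tu|\leq Cu$.
\item[(b)] There is a continuous function $h_T$ such that $\rho\,\partial_tTu=h_T(s,\omega)+O(|t|^{1+A})$ as $t\to0^\pm$, uniformly in $s$ and $\omega$.
\item[(c)] Let $w=u-u\circ\sigma_j$, or let $w=Y_{jk}u$ with $j,k\geq2$ and $u$ even in $\theta_j$. Then $|Tw|+|\theta_1|^A|\nabla Tw|\leq Ce^{-\sqrt{\lambda_j}\,|s|}$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lemrefl}
After a translation in $s$ and an orthogonal transformation preserving $|\theta_1|$, the following hold.
\begin{itemize}
\item[(a)] $u$ is even in $s$, and $u_s\leq0$ for $s>0$.
\item[(b)] For $j=1,2$, either $u\equiv u\circ\sigma_j$, or $u>u\circ\sigma_j$ in $\{\theta_j>0\}$.
\item[(c)] $u$ depends only on $(s,\theta_1,\theta_2)$. If $d\geq3$, then $Y_{d2}u\geq0$ in $\{\theta_d>0\}$.
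\item[(d)] Either $u$ depends only on $(s,t)$, or $\int\theta_2u^p>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\sigma$ be the reflection across the boundary of a half cylinder $H$ of the form $\{s>s_0\}$, $\{\theta_1>0\}$ or $\{e\cdot\theta>0\}$ with $e\perp e_1$. The polarization $u^H$ equals $\max(u,u\circ\sigma)$ in $H$ and $\min(u,u\circ\sigma)$ outside $H$. Since $\sigma$ preserves $\mu$, it has the same energy and the same norm as $u$, so it solves \eqref{eqEL}. Thus $|u-u\circ\sigma|=u^H-u^H\circ\sigma$ solves in $H$ a linear equation with bounded potential. By the Harnack inequality, $u-u\circ\sigma$ is positive, negative or zero throughout $H$.

For $H=\{s>s_0\}$, the sign is that of $\int_Hu^p-\frac12\int u^p$. Placing the median of $u^p$ at $s=0$ gives (a).

For $H=\{e\cdot\theta>0\}$, the sign is that of $e\cdot V$, where $V=\int(0,\theta_2,\dots,\theta_d)u^p$. If $V=0$, then $u$ depends only on $(s,t)$. Otherwise we may assume that $V$ is a positive multiple of $e_2$. Then $u$ is invariant under all the reflections with $e\perp e_1,e_2$. At a point with $\theta_d>0$, the choice $e=\theta_de_2-\theta_2e_d$ gives $Y_{d2}u\geq0$. Replacing $u$ by $u\circ\sigma_1$ if necessary completes the proof.
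\end{proof}
From now on $u$ is in the position given by Lemma \ref{lemrefl}. If $d\geq3$, it is even in $\theta_d$.

\subsection{Comparison of derivatives under reflections}
In this subsection $u$ is assumed to be even in $\theta_d$, which is a restriction only if $d=2$. We write $w_-=\max(-w,0)$.

\begin{lemma}\label{lemmax}
\begin{itemize}
\item[(a)] Let $H=\{s>0\}$ or $H=\{\theta_d>0\}$, and let $G\subset H$ be open with $H\setminus\overline G\neq\emptyset$. Let $w\in H^1$ be continuous and vanish on $\partial G$ and at infinity. If $\M w\geq0$ weakly in $G$, then $w\geq0$ in $G$.
\item[(b)] Let $G=\{\theta_d>0,\ \pm\theta_1>0\}$. Let $w\in L^2(G)$ be smooth in $\overline G$ away from the wall and vanish on $\{\theta_d=0\}$. If $w_-\leq C|\theta_1|$ and $\M w+A\theta_1^{-2}w\geq0$ in $G$, then $w\geq0$ in $G$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $u$ is even with respect to $\partial H$. Odd extension and \eqref{eqsecond} therefore give $\mathcal Q\geq0$ on $H_0^1(H)$.

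In case (a), testing with $v=w_-\mathbf 1_G$ gives $\mathcal Q(v)\leq0$. Hence $v$ minimizes $\mathcal Q$ on $H^1_0(H)$, and $\M v=0$ in $H$. Since $v\geq0$ vanishes on an open subset of $H$, the Harnack inequality gives $v=0$.

In case (b), test with $\chi^2w_-$, where $\chi$ has compact support and vanishes near the wall. This gives
\[
A\int_G\frac{\chi^2w_-^2}{\theta_1^2}\leq \mathcal Q(\chi w_-\mathbf 1_G)+A\int_G\frac{\chi^2w_-^2}{\theta_1^2}\leq\int_G|\nabla\chi|^2w_-^2 .
\]
Let $\chi$ be the product of a cutoff at distance $\varepsilon$ from the wall and a cutoff at $|s|\sim R$. The right-hand side is at most $C_R\,\varepsilon^{1+A}+CR^{-2}$. Letting $\varepsilon\to0$ and then $R\to\infty$, we get $w_-=0$.
\end{proof}

Define
\[
\eta_1=Y_{d1}u,\qquad\text{and, if }d\geq3,\qquad\eta_2=Y_{d2}u .
\]
Both functions are odd in $\theta_d$.

\begin{proposition}\label{proporder}
The following inequalities hold in $\{\theta_d>0\}$.
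\begin{itemize}
\item[(a)] $\eta_1\geq0$ away from the wall, and $\eta_1\geq\eta_1\circ\sigma_1$ where $\theta_1>0$.
\item[(b)] If $d\geq3$, then $\eta_2\geq\eta_2\circ\sigma_j\geq0$ where $\theta_j>0$, for $j=1,2$.
\item[(c)] If $d\geq3$ and $p\geq3$, then $\zeta=-\partial_s\eta_2$ satisfies $\zeta\geq\zeta\circ\sigma_1\geq0$ where $s>0$ and $\theta_1>0$.
\end{itemize}
\end{proposition}
\begin{proof}
If $\M v=F$ and $j\in\{1,2\}$, then
\begin{equation}\label{eqdiff}
\M(v-v\circ\sigma_j)=(W-W\circ\sigma_j)\,v\circ\sigma_j+F-F\circ\sigma_j .
\end{equation}
Moreover $W\geq W\circ\sigma_j$ in $\{\theta_j>0\}$, by Lemma \ref{lemrefl}.

(a) By \eqref{eqcomm}, $\M\eta_1+A\theta_1^{-2}\eta_1=0$ away from the wall. Also $\eta_1\in L^2$, since $|\eta_1|\leq|\nabla u|$. Let $h$ be the flux of $u$ in Lemma \ref{lemreg}(b). Then
\[
u(s,t,\omega)-u(s,-t,\omega)=2h\int_0^t\rho^{-1}+O(t^2).
\]
The left-hand side is nonnegative for $t>0$, so $h\geq0$. Near the wall, $Y_{d1}$ is the sum of $(\theta_d/\cos t)\,\partial_t$ and of tangential fields with coefficients $O(t)$. Hence, on both sides of the wall,
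\[
\eta_1=\frac{\theta_d}{\cos t}\,\frac{h}{\rho(t)}+O(|t|).
\]
It follows that $(\eta_1)_-\leq C|\theta_1|$ in $\{\theta_d>0\}$, and Lemma \ref{lemmax}(b) gives $\eta_1\geq0$. The singular term is even in $t$, so $w=\eta_1-\eta_1\circ\sigma_1$ is $O(|t|)$. By \eqref{eqdiff},
\begin{equation}\label{eqdiff1}
\M w+A\theta_1^{-2}w=(W-W\circ\sigma_1)\,\eta_1\circ\sigma_1\geq0\qquad\text{in }\{\theta_d>0,\ \theta_1>0\}.
\end{equation}
Lemma \ref{lemmax}(b) then gives $w\geq0$.

(b) We have $\M\eta_2=0$ and $\eta_2\geq0$. Apply \eqref{eqdiff} and Lemma \ref{lemmax}(a) in $G=\{\theta_d>0,\ \theta_j>0\}$.

(c) The argument of (b), applied to $-u_s$ in $\{s>0,\ \theta_1>0\}$, gives $-u_s\geq-u_s\circ\sigma_1\geq0$ there. Next,
\[
\M\zeta=F,\qquad F=(p-1)(p-2)u^{p-3}(-u_s)\eta_2 .
\]
In $G=\{s>0,\ \theta_d>0\}$ we have $F\geq0$, and $\zeta=0$ on $\partial G$. Hence $\zeta\geq0$ in $G$. In $G\cap\{\theta_1>0\}$ each of the three factors $u^{p-3}$, $-u_s$, $\eta_2$ dominates its reflection; for the first one we use $p\geq3$. Thus $F\geq F\circ\sigma_1$ there, and we conclude by \eqref{eqdiff} and Lemma \ref{lemmax}(a).
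\end{proof}

\subsection{A family of Kazdan-Warner identities}
Let $(\varphi,\nu)$ be one of the eigenpairs $(\theta_2,m)$ or $(z,\lambda)$. For $0<\kappa<\sqrt\nu$ and $\tau\in\R$, put
\[
E(s)=\cosh(\kappa s),\qquad N=\frac{\nu+\kappa^2}{2},
\]
and
\begin{align*}
\mathcal K={}&\nabla_\theta^2\varphi(\nabla_\theta u,\nabla_\theta u)+\tau\varphi|\nabla_\theta u|^2+(\tau-\kappa^2)\varphi u_s^2\\
&+\left(\tau\Lambda+\frac{(\tau-N)(\nu-\kappa^2)}2\right)\varphi u^2-\left(\tau-\frac{2N}n\right)\varphi u^p .
\end{align*}

\begin{lemma}\label{lemKW}
Assume that $\varphi=\theta_2$, or that $\varphi=z$ and $u$ depends only on $(s,t)$. Then
\[
\lim_{R\to\infty}\,\lim_{\varepsilon\to0}\int_{\{|s|<R,\ |t|>\varepsilon\}}E\,\mathcal K\,d\mu=0 .
\]
\end{lemma}
\begin{proof}
Define
\[
X=E\nabla_\theta\varphi-E'\varphi\,\partial_s,\qquad B=(\tau-N)E\varphi,\qquad
\mathcal H=\frac{|\nabla u|^2+\Lambda u^2}2-\frac{u^p}p,
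\]
and $J=(Xu+Bu)\nabla u-\mathcal HX-\frac12u^2\nabla B$. Away from the wall, \eqref{eqEL} gives
\[
\dive J=\nabla X(\nabla u,\nabla u)-\mathcal H\dive X+B\left(|\nabla u|^2+\Lambda u^2-u^p\right)-\tfrac12u^2\Delta B .
\]
The mixed terms of $\nabla X$ cancel, so that
\[
\nabla X(\nabla u,\nabla u)=E\,\nabla^2_\theta\varphi(\nabla_\theta u,\nabla_\theta u)-\kappa^2E\varphi u_s^2 .
\]
Also $\dive X=-2NE\varphi$ and $\Delta B=(\kappa^2-\nu)B$. Using $1-\frac2p=\frac2n$, we obtain $\dive J=E\mathcal K$. It remains to control the boundary terms.

At the wall we need the difference of the values of $\rho J^t$ at $t=\varepsilon$ and $t=-\varepsilon$ to tend to zero. We use Lemma \ref{lemreg}(a) and (b). If $\varphi=\theta_2$, then $X^t=O(t)$. Hence $\rho\mathcal HX^t=O(|t|^{1-A})$ and $\rho\,\partial_tB\to0$, while $Xu+Bu$ and $\rho u_t$ are continuous across the wall. If $\varphi=z$, then $\rho z'$ is smooth and even, and
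\[
\rho J^t=\tfrac12E\rho z'u_t^2+\text{terms that are continuous across the wall}.
\]
Now $u_t(s,\varepsilon)-u_t(s,-\varepsilon)=O(\varepsilon)$ and $u_t(s,\pm\varepsilon)=O(\varepsilon^{-A})$. So the first term contributes $O(\varepsilon^{1-A})$.

At $s=\pm R$, let $\sigma$ be the reflection $\sigma_2$ or $\sigma_1$ under which $\varphi$ is odd. Denote by $J[v]$ the current built from a function $v$. Then $J^s[u]\circ\sigma=-J^s[u\circ\sigma]$, so $J^s[u]$ and $\frac12(J^s[u]-J^s[u\circ\sigma])$ have the same integral over the sphere. By Lemma \ref{lemreg}(a) and (c), the latter is bounded by $Ce^{(\kappa-\sqrt\nu)R}|\theta_1|^{-2A}$. Since $A<1$ and $\kappa<\sqrt\nu$, its weighted integral tends to zero.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{sec3}
We first remove the dependence on $\omega$, and then the dependence on $t$. Integrals on $\Cyl$ with an odd factor are taken over the sphere first; they converge by Lemma \ref{lemreg}(c).

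\subsection{Symmetry along the wall}
\begin{proposition}\label{proptan}
Let $(a,b)\neq(0,0)$ and let $u$ be a normalized optimizer. Assume \textup{(H1)}, or \textup{(H2)}, or \textup{(H3)} together with $\alpha^2<\frac{D-1}{n-1}$. Then $u$ depends only on $(s,t)$.
\end{proposition}
\begin{proof}
Suppose not. By Lemma \ref{lemrefl}, $\int\theta_2u^p>0$ and $u>u\circ\sigma_2$ in $\{\theta_2>0\}$. Apply Lemma \ref{lemKW} with $\varphi=\theta_2$, $\tau=1$ and $0<\kappa\leq1$. The Hessian of $\theta_2$ is $-\theta_2$ times the metric, so the angular gradient disappears:
\begin{equation}\label{eqC}
\int E\theta_2\left[(1-\kappa^2)u_s^2+Ku^2-\Big(1-\frac{m+\kappa^2}n\Big)u^p\right]=0,
\end{equation}
where $K=\Lambda+\frac14(2-m-\kappa^2)(m-\kappa^2)$.

\smallskip
\emph{Case} (H1). For $\kappa=1$, identity \eqref{eqC} reads
\[
(b-a)\int\theta_2u^p\cosh s=-a(2a_c-a)\int\theta_2u^2\cosh s .
\]
Both integrals are positive and $0\leq a<a_c$. This forces $a=b=0$, a contradiction.

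\smallskip
If $n=D$, each of the other two hypotheses gives $\alpha\leq1$, that is $a\geq0$. We may therefore assume $n>D$ and $d\geq3$. Integration by parts along $Y_{d2}$ gives
\begin{equation}\label{eqipp}
\int_{\Sp}\theta_2F\,|\theta_1|^Ad\theta=\int_{\Sp}\theta_d\,Y_{d2}F\,|\theta_1|^Ad\theta .
\end{equation}
Taking $F=u^p$ shows that $\eta_2\not\equiv0$. By the Harnack inequality, $\theta_d\eta_2>0$ whenever $\theta_d\neq0$. Put $g=\theta_1\eta_1+\theta_2\eta_2$ and
\begin{align*}
I_1&=\int E\theta_du\,\eta_2,& I_2&=\int E\theta_du^{p-1}\eta_2,& I_3&=-\int E'\theta_du_s\eta_2,\\
I_4&=\int E\theta_du_s\,\partial_s\eta_2,& R_1&=\int E\,\eta_2\,g,& R_2&=-\int E'\,\partial_s\eta_2\;g .
\end{align*}
These integrals converge absolutely. Indeed $g$ and $g_s$ are bounded, while $\eta_2$ and $\partial_s\eta_2$ are $O(e^{-\sqrt m|s|})$, with $\sqrt m>1\geq\kappa$. The numbers $I_1$, $I_2$ and $I_3$ are positive.

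By Proposition \ref{proporder}(a) and (b), the product $\eta_1\eta_2$ dominates its reflection under $\sigma_1$ in $\{\theta_1>0\}$. Likewise $\eta_2^2$ dominates its reflection under $\sigma_2$ in $\{\theta_2>0\}$. Therefore
\begin{equation}\label{eqR1}
\int E\theta_1\eta_1\eta_2\geq0,\qquad\int E\theta_2\eta_2^2\geq0,\qquad R_1\geq0 .
\end{equation}
By \eqref{eqipp}, identity \eqref{eqC} becomes
\begin{equation}\label{eqC2}
2(1-\kappa^2)I_4+2KI_1=\Big(1-\frac{m+\kappa^2}n\Big)pI_2 .
\end{equation}

We obtain further relations by testing $\M\eta_2=0$. Since $Y_{dj}u=0$ for $3\leq j<d$, we have
\[
\nabla_\theta\theta_d\cdot\nabla_\theta u=-\sum_{j<d}\theta_jY_{dj}u=-g .
\]
Together with $\M u=-(p-2)u^{p-1}$ and $\M u_s=0$, this gives
\begin{align}
\M(E\theta_du)&=E\theta_d\left[(m-\kappa^2)u-(p-2)u^{p-1}\right]-2E'\theta_du_s+2Eg,\label{eqM1}\\
\M(E'\theta_du_s)&=(m-\kappa^2)E'\theta_du_s-2\kappa^2E\theta_du_{ss}+2E'g_s .\label{eqM2}
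\end{align}
The functions $E\theta_du$, $E'\theta_du_s$ and $\eta_2$ are continuous across the wall, and so are their fluxes. The boundary terms at $s=\pm R$ are $O(e^{(\kappa-\sqrt m)R})$. By Green's formula, the right-hand sides of \eqref{eqM1} and \eqref{eqM2} are thus orthogonal to $\eta_2$. For \eqref{eqM1} this means
\begin{equation}\label{eqW}
(p-2)I_2=(m-\kappa^2)I_1+2I_3+2R_1 .
\end{equation}

\smallskip
\emph{Case} (H2). Take $\kappa=1$, so that $4K=4\Lambda-(D-2)^2$. From \eqref{eqR1} and \eqref{eqW} we get $(p-2)I_2>(D-2)I_1$. Since $\frac p{p-2}=\frac n2$, identity \eqref{eqC2} yields $4K>(n-D)(D-2)$. Thus $4\Lambda>(n-2)(D-2)$, that is $\alpha^2>\frac{D-2}{n-2}$, a contradiction.

\smallskip
\emph{Case} (H3). Take $\kappa^2=\frac m{n-1}<1$, so that $m+\kappa^2=n\kappa^2$. Integrating by parts in $s$,
\[
\int E\theta_du_{ss}\eta_2=I_3-I_4,\qquad\int E'\eta_2g_s=R_2-\kappa^2R_1 .
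\]
Hence \eqref{eqM2} gives
\[
I_4=\frac n2I_3+R_1-\frac{R_2}{\kappa^2}.
\]
Insert this and \eqref{eqW} into \eqref{eqC2}. The term $I_3$ cancels and we are left with
\begin{equation}\label{eqfinaltan}
\frac{(n-2)^2}{2}\left(\alpha^2-\kappa^2\right)I_1=(1-\kappa^2)\left((n-2)R_1+\frac{2}{\kappa^2}R_2\right).
\end{equation}
Finally, with $\zeta=-\partial_s\eta_2$,
\[
R_2=\int E'\theta_1\eta_1\zeta+\frac{\kappa^2}2\int E\theta_2\eta_2^2\geq0 .
\]
Here the first integrand is even in $s$ and in $\theta_d$, and its integral is nonnegative by Proposition \ref{proporder}(a) and (c). The second integral is nonnegative by \eqref{eqR1}. So \eqref{eqfinaltan} gives $\alpha^2\geq\frac{D-1}{n-1}$, a contradiction.
\end{proof}

\subsection{Symmetry across the wall}
\begin{proposition}\label{propwall}
Assume \eqref{eqFS}. A normalized optimizer that depends only on $(s,t)$ depends only on $s$.
\end{proposition}
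\begin{proof}
Such a function is even in $\theta_d$, and $\eta_1=\theta_du_t/\cos t$. Proposition \ref{proporder}(a) gives
\begin{equation}\label{equt}
u_t(s,t)\geq u_t(s,-t)\geq0\qquad\text{for }0<t<\pi/2 .
\end{equation}
Apply Lemma \ref{lemKW} with $\varphi=z$ and $\tau=\kappa^2=\frac{\lambda}{n-1}$. Then $2N=n\kappa^2$, so the terms in $u_s^2$ and $u^p$ disappear, and
\[
\mathcal K=(z''+\kappa^2z)u_t^2+\frac{(n-2)^2}4\kappa^2(\alpha^2-\kappa^2)\,zu^2 .
\]
A direct computation shows that $z''=-(1-A)(1+A\cot^2t)z$. Since $n>d$, we have $\kappa^2<1-A$. Hence the odd function $\Theta=-(z''+\kappa^2z)$ is positive for $t>0$. Folding the identity onto $\{t>0\}$, we find
\begin{multline}\label{eqfinal}
\int_{\{t>0\}}E\,\Theta\left(u_t(s,t)^2-u_t(s,-t)^2\right)d\mu\\
=\frac{(n-2)^2}4\kappa^2(\alpha^2-\kappa^2)\int_{\{t>0\}}E\,z\left(u(s,t)^2-u(s,-t)^2\right)d\mu .
\end{multline}
The integrand on the left is nonnegative by \eqref{equt}, so the limits in Lemma \ref{lemKW} are monotone there. The right-hand side is nonpositive, by \eqref{eqFS} and Lemma \ref{lemrefl}(b). Therefore $u_t(s,t)=u_t(s,-t)$, that is $\eta_1=\eta_1\circ\sigma_1$.

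If $u>u\circ\sigma_1$ in $\{t>0\}$, then \eqref{eqdiff1} gives $\eta_1\circ\sigma_1=0$ there, and so $u_t\equiv0$. If instead $u\equiv u\circ\sigma_1$, then $u_t$ is both odd and even in $t$, and again $u_t\equiv0$. Since $u$ is continuous across the wall, it depends only on $s$.
\end{proof}

\subsection{Conclusion}\label{secconcl}
The positive solutions of \eqref{eqEL} in $H^1$ that depend only on $s$ are the translates of
\[
U(s)=\left(\frac{n(n-2)}4\alpha^2\right)^{\frac{n-2}4}\cosh(\alpha s)^{-\frac{n-2}2}.
\]
Their multiples are the optimizers among functions of $s$, see \cite{CW}. In the variable $x$ they are the functions \eqref{eqopt}.

Suppose that \eqref{eqFS} holds, together with one of (H1)--(H3). Since $\lambda<D-1$, we have $\alpha^2<\frac{D-1}{n-1}$, and in particular $(a,b)\neq(0,0)$. By Propositions \ref{proptan} and \ref{propwall}, every normalized optimizer is a translate of $U$. If $u$ is any optimizer, then so is $|u|$. Hence $|u|$ is continuous and positive, and $u\in H^1$ has constant sign.

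If $a<b$, an optimizer exists by Lemma \ref{lemexist}, and therefore $C_{opt}=C_{rad}$. If $a=b$, then \eqref{eqFS} gives $\alpha<1$, that is $a>0$. We can then approximate $(n,\alpha)$ by parameters with $n>D$ that satisfy \eqref{eqFS} and (H1). Passing to the limit in the inequality for a fixed $u\in C_c^\infty(\Cyl)$ gives $C_{opt}=C_{rad}$ in this case too.

Suppose now that $C_{opt}=C_{rad}$, so that $U$ is an optimizer. For $u=U$ we have $W=\frac{n(n+2)}4\alpha^2\cosh(\alpha s)^{-2}$. The function $v=\cosh(\alpha s)^{-n/2}z$ belongs to $H^1$, is orthogonal to $U^{p-1}$ and satisfies
\[
\M v=\Big(\Lambda+\lambda-\frac{n^2}4\alpha^2\Big)v=\left(\lambda-(n-1)\alpha^2\right)v .
\]
This is the computation of \cite{FS}, with $z$ in place of a spherical harmonic. By \eqref{eqsecond}, condition \eqref{eqFS} must hold. The theorem is proved.

\subsection{Computation of $C_{opt}$}
From \eqref{eqEL} we have $\mathcal E(U)=\|U\|_p^p$. Therefore
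\[
C_{rad}^{-1}=\|U\|_p^{p-2}=\frac{n(n-2)}4\alpha^2Z^{2/n},\qquad Z=\int\cosh(\alpha s)^{-n}d\mu .
\]
Formula \eqref{eqCrad} now follows from
\[
\int_{\Sp}|\theta_1|^Ad\theta=2\pi^{\frac{d-1}2}\frac{\Gamma(\frac{A+1}2)}{\Gamma(\frac D2)},\qquad
\int_\R\cosh(\alpha s)^{-n}ds=\frac{\sqrt\pi}\alpha\frac{\Gamma(\frac n2)}{\Gamma(\frac{n+1}2)} .
\]

\section{Appendix}\label{sec4}
The results of this section are proved by standard methods. We write $\Cyl_r(s_0)=\{|s-s_0|<r\}$.

\subsection{Existence of optimizers}
Inequality \eqref{eqchamber} holds with some constant for every monomial weight when $a<\frac{D-2}{2}$ and $0\leq b-a\leq1$, see \cite[Appendix]{Pag}. Summing over the chambers gives $H^1\subset L^p$ for $2\leq p\leq\frac{2D}{D-2}$.

\begin{lemma}\label{lemexist}
For every monomial weight, $a<\frac{D-2}{2}$ and $0<b-a<1$, the inequality on $\R^d$ has a nonnegative optimizer.
\end{lemma}
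\begin{proof}
Here $2<p<\frac{2D}{D-2}$. The embedding of $H^1$ into $L^p(\Cyl_1(0))$ is compact: use Rellich's theorem away from the walls, and H\"older's inequality with the critical embedding near them. Localizing in $s$ and summing gives
\[
\|u\|_p^p\leq C\,\mathcal E(u)\sup_{k\in\mathbb Z}\|u\|_{L^p(\Cyl_1(k))}^{p-2}.
\]
Let $S$ be the infimum of $\mathcal E$ on $\{\|u\|_p=1\}$. After translations, a minimizing sequence $u_j$ converges weakly and almost everywhere to some $u\neq0$. Put $\ell=\|u\|_p^p\in(0,1]$. The Brezis-Lieb lemma \cite{BL} gives $\|u_j-u\|_p^p\to1-\ell$. Hence
\[
S=\mathcal E(u)+\lim\mathcal E(u_j-u)\geq S\left(\ell^{2/p}+(1-\ell)^{2/p}\right).
\]
This forces $\ell=1$, and $|u|$ is an optimizer.
\end{proof}

\subsection{Proof of Lemma \ref{lemreg}}\label{secreg}
Since $|\theta_1|^A$ is an $A_2$ weight, the following results of \cite{FKS,Gut} apply. Let $V$ and $F$ be bounded, and let $w$ solve $-\Delta w+Vw=F$ weakly in an open set. Then $w$ is continuous, and on compact subsets it is bounded by $C(\|w\|_{L^2}+\|F\|_\infty)$. If $F=0$ and $w\geq0$, the Harnack inequality holds on compact connected subsets. The constants are invariant under translations in $s$. For finer results near the wall, which we do not need, see \cite{STV}.

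The solution $u$ is bounded by Moser iteration, preceded by the argument of Brezis and Kato \cite{BK} when $p$ is critical. Thus it solves a linear equation with bounded potential. It is continuous and positive, and $\sup u\leq C\inf u$ on every $\Cyl_2(s_0)$. As $u\in L^2$, it tends to $0$ at infinity. Away from the wall it is smooth by classical theory.

\smallskip
\emph{Tangential derivatives.} We argue by induction on the order of $T$, taking difference quotients along the flows of the tangential fields. This shows that $Tu$ lies locally in $H^1$ and solves $\M Tu=F_T$. Here $F_T$ is a sum of terms $c\,u^{p-1-l}\,T_1u\cdots T_lu$, with $l\geq2$ and the $T_i$ of lower order. By induction $|F_T|\leq Cu$, and Caccioppoli's inequality for the previous derivative bounds the local $L^2$ norm of $Tu$. The local estimate and the Harnack inequality for $u$ then give $|Tu|\leq Cu$. Summing the local energy estimates gives $Tu\in H^1$.

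\smallskip
\emph{The normal derivative.} The operator $\Delta_\omega$ is a sum of squares of tangential fields. So in $\{|t|<\pi/4\}$ the function $v=Tu$ satisfies, in the sense of distributions,
\[
\partial_t(\rho\,v_t)=\rho\,G,
\]
with $G$ continuous and $|G|\leq Cu$. Hence $\rho v_t=h_T(s,\omega)+\int_0^t\rho G$. Divide by $\rho$ and integrate over $0<t<\pi/4$, which is possible because $A<1$. This shows that $h_T$ is continuous and $|h_T|\leq Cu$. With interior estimates away from the wall, (a) and (b) follow.

\smallskip
\emph{Decay of odd functions.} In both cases of (c), $w$ is odd in $\theta_j$ and solves $-\Delta w+\Lambda w=Vw$, where
\[
V=(p-1)\int_0^1\left(ru+(1-r)u\circ\sigma_j\right)^{p-2}dr .
\]
The potential $V$ tends to $0$ at infinity, and all its tangential derivatives are bounded by (a). Let $\phi(s)$ be the weighted $L^2$ norm of $w(s,\cdot)$ on the sphere. By \eqref{eqpoinc}, for large $|s|$,
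\[
\tfrac12(\phi^2)''\geq\|w_s(s,\cdot)\|^2+\lambda_j\phi^2 .
\]
Thus $\phi''\geq\lambda_j\phi$ wherever $\phi>0$. Since $\phi\to0$, comparison gives $\phi\leq Ce^{-\sqrt{\lambda_j}|s|}$. The two previous steps, applied to this linear equation, bound $|Tw|+|\theta_1|^A|\nabla Tw|$ at $s=s_0$ by $C\|w\|_{L^2(\Cyl_2(s_0))}$. This proves (c). \qed

\begin{thebibliography}{99}
\bibitem{BWW} T. Bartsch, T. Weth, M. Willem, \emph{Partial symmetry of least energy nodal solutions to some variational problems}, J. Anal. Math. 96 (2005).
\bibitem{Beck} W. Beckner, \emph{On the Grushin operator and hyperbolic symmetry}, Proc. Amer. Math. Soc. 129 (2001).
\bibitem{BK} H. Brezis, T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979).
\bibitem{BL} H. Brezis, E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983).
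\bibitem{BS} F. Brock, A. Yu. Solynin, \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem{CR} X. Cabr\'e, X. Ros-Oton, \emph{Sobolev and isoperimetric inequalities with monomial weights}, J. Differential Equations 255 (2013).
\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, \emph{First order interpolation inequalities with weights}, Compositio Math. 53 (1984).
\bibitem{CS} L. Caffarelli, L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007).
\bibitem{CW} F. Catrina, Z.-Q. Wang, \emph{On the Caffarelli-Kohn-Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions}, Comm. Pure Appl. Math. 54 (2001).
\bibitem{DEL} J. Dolbeault, M. J. Esteban, M. Loss, \emph{Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces}, Invent. Math. 206 (2016).
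\bibitem{DSWZ} J. Dou, L. Sun, L. Wang, M. Zhu, \emph{Divergent operator with degeneracy and related sharp inequalities}, J. Funct. Anal. 282 (2022).
\bibitem{DGZ} L. Dupaigne, I. Gentil, S. Zugmeyer, \emph{A conformal geometric point of view on the Caffarelli-Kohn-Nirenberg inequality}, preprint (2021).
\bibitem{FKS} E. Fabes, C. Kenig, R. Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations 7 (1982).
\bibitem{FLZ} S. Fan, G.-D. Li, J. Zhang, \emph{Symmetry and symmetry breaking for the general-$p$ Caffarelli-Kohn-Nirenberg inequality}, arXiv:2611.38792.
\bibitem{FS} V. Felli, M. Schneider, \emph{Perturbation results of critical elliptic equations of Caffarelli-Kohn-Nirenberg type}, J. Differential Equations 191 (2003).
\bibitem{Gar} N. Garofalo, \emph{Unique continuation for a class of elliptic operators which degenerate on a manifold of arbitrary codimension}, J. Differential Equations 104 (1993).
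\bibitem{Gut} C. E. Guti\'errez, \emph{Harnack's inequality for degenerate Schr\"odinger operators}, Trans. Amer. Math. Soc. 312 (1989).
\bibitem{KW} J. Kazdan, F. Warner, \emph{Scalar curvature and conformal deformation of Riemannian structure}, J. Differential Geom. 10 (1975).
\bibitem{Pac} F. Pacella, \emph{Symmetry results for solutions of semilinear elliptic equations with convex nonlinearities}, J. Funct. Anal. 192 (2002).
\bibitem{Pag} F. Pagliarin, \emph{A sharp monomial Caffarelli-Kohn-Nirenberg inequality}, arXiv:2601.19359.
\bibitem{STV} Y. Sire, S. Terracini, S. Vita, \emph{Liouville type theorems and regularity of solutions to degenerate or singular problems part II: odd solutions}, Math. Eng. 3 (2021).
\end{thebibliography}

\end{document}
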